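\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}
\usepackage{hyperref}
\allowdisplaybreaks

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dis}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\title[Weak type constants for a discrete Laplacian]{Weak type constants associated with a discrete Laplacian in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $L=-\Delta_{\dis}$ be the discrete Laplacian on $\Z^N$. We give upper and lower bounds, uniform in $N$, for the weak type $(1,1)$ constants of the imaginary powers of $L$ and of every square function $(\int_0^\infty|\psi(tL)f|^2\,dt/t)^{1/2}$. The two bounds are the same expression with different absolute constants.

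It follows that the constant of the heat square function of order $k$ has exact order $1$, $\sqrt{\log N}$ or $N^{(2k-1)/4}$, according as $k<1/2$, $k=1/2$ or $k>1/2$. The maximal operator of the $k$-th derivative of the heat semigroup has exact order $N^{k/2}$. For the maximal heat semigroup we obtain the bound $O(\log N)$.

The upper bounds come from a heat equation with absorption, run in complex time, and the lower bounds from random periodic sequences.
\end{abstract}

\maketitle

\section{Introduction}

This paper measures how the dimension affects the weak type $(1,1)$ inequalities for operators built from
\[
\Delta_{\dis}f(n)=\sum_{l=1}^N\big(f(n+e_l)-2f(n)+f(n-e_l)\big),\qquad n\in\Z^N.
\]
We put $L=-\Delta_{\dis}$. The heat semigroup $W_t=e^{-tL}$ makes sense for complex $t$, and it is the convolution with
\[
G(n,t)=\prod_{l=1}^Ne^{-2t}I_{n_l}(2t),
\]
where $I_m$ is the modified Bessel function.

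For $N=1$, Ciaurri, Gillespie, Roncal, Torrea and Varona \cite[Theorem~2]{CGRTV} proved weighted strong and weak type inequalities for the maximal heat and Poisson semigroups and for the square function $gf=(\int_0^\infty|t\partial_tW_tf|^2\,dt/t)^{1/2}$. Ciaurri \cite{Ci} carried this theory over to $\Z^N$, including square functions of higher order, with constants depending on $N$. Without weights, the $\ell^p$ bounds for $1<p<\infty$ are independent of $N$ by Stein's theory \cite{St}. So is the weak type $(1,1)$ bound of the maximal Poisson semigroup, by the maximal ergodic theorem. What is left is the endpoint $p=1$ for the other operators.

For a sublinear operator $S$ we denote by $[S]_N$ the least constant such that
\[
\lambda\,|\{n\in\Z^N:|Sf(n)|>\lambda\}|\le[S]_N\|f\|_1,\qquad f\in\ell^1(\Z^N),\ \lambda>0,
\]
where $|E|$ is the cardinality of $E$. We study this constant for:
\begin{enumerate}
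\item[(i)] The square functions
\[
g_\psi f=\Big(\int_0^\infty|\psi(tL)f|^2\,\frac{dt}t\Big)^{1/2},\qquad\psi\in L^2\big((0,\infty),\tfrac{dx}x\big).
\]
We write $g_k$ when $\psi(x)=x^ke^{-x}$ with real $k>0$, so that $g_1=g$.
\item[(ii)] The maximal operators $W^*f=\sup_{t>0}|W_tf|$ and, for $k>0$, $W_k^*f=\sup_{t>0}|(tL)^kW_tf|$.
\item[(iii)] The imaginary powers $L^{i\gamma}$, $\gamma\in\R$.
\end{enumerate}

Our first result gives the growth of the constants for the heat semigroup.

\begin{thm}\label{thm:orders}
Let $k>0$ and $N\ge1$. With constants depending only on $k$,
\[
[g_k]_N\sim\begin{cases}1,&0<k<1/2,\\ \sqrt{\log(N+1)},&k=1/2,\\ N^{(2k-1)/4},&k>1/2,\end{cases}
\qquad\text{and}\qquad[W_k^*]_N\sim N^{k/2}.
\]
In particular $[g]_N\sim N^{1/4}$. Moreover, $[W^*]_N\le C\log(N+1)$ with an absolute constant $C$.
\end{thm}

The part about $g_k$ is a special case of an estimate that needs no hypothesis on $\psi$. Let $\mathcal M\psi(\gamma)=\int_0^\infty\psi(x)x^{i\gamma}\,dx/x$, in the $L^2$ sense, and
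\[
\vartheta_N(\gamma)=\frac{\gamma^2}{N+|\gamma|},\qquad
\Theta_{N,a}(\gamma)=\frac{\sinh\pi\gamma}{\pi\gamma}\,e^{-a\vartheta_N(\gamma)}.
\]

\begin{thm}\label{thm:general}
There are absolute constants $c,C>0$ such that the following holds for all $N\ge1$.
\begin{itemize}
\item[(i)] For every $\psi\in L^2((0,\infty),\frac{dx}x)$,
\[
c\int_\R|\mathcal M\psi|^2\,\Theta_{N,C}\,d\gamma\le[g_\psi]_N^2\le C\int_\R|\mathcal M\psi|^2\,\Theta_{N,c}\,d\gamma.
\]
\item[(ii)] For every $\gamma\in\R$, $\ c\,\Theta_{N,C}(\gamma)\le[L^{i\gamma}]_N^2\le C\,\Theta_{N,c}(\gamma)$.
\end{itemize}
\end{thm}

Thus $[L^{i\gamma}]_N\sim e^{\pi|\gamma|/2}(1+|\gamma|)^{-1/2}$ whenever $N\ge\gamma^2$. By monotone convergence, $\sup_N[g_\psi]_N$ is finite if and only if $\int|\mathcal M\psi(\gamma)|^2\frac{\sinh\pi\gamma}{\pi\gamma}\,d\gamma$ is finite. This holds for the Poisson square functions of all orders, where $\psi(x)=x^{k/2}e^{-\sqrt x}$ and $\mathcal M\psi(\gamma)=2\Gamma(k+2i\gamma)$.

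All the upper bounds follow from the fact that one exceptional set serves for all the imaginary powers. We normalize them as
\[
T_\gamma=\Gamma(1+i\gamma)L^{-i\gamma}=\int_0^\infty t^{i\gamma}LW_t\,dt,
\qquad|\Gamma(1+i\gamma)|^2=\frac{\pi\gamma}{\sinh\pi\gamma}.
\]

\begin{thm}\label{thm:set}
There are absolute constants $c,C>0$ with the following property. For $f\in\ell^1(\Z^N)$ and $\lambda>0$ there is a set $\Omega$ with $|\Omega|\le\|f\|_1/\lambda$ such that
\[
\sum_{n\notin\Omega}|T_\gamma f(n)|^2\le Ce^{-c\vartheta_N(\gamma)}\lambda\|f\|_1\qquad\text{for all }\gamma\in\R.
\]
\end{thm}

The dependence of weak type constants on the dimension has received much attention lately. Ouyang, Spector and Stockdale \cite{OSS} obtained a dimension-free bound for the Euclidean Riesz transforms from an obstacle problem, and Wang \cite{Wa} adapted their method to graphs. Li, Li and Li \cite{LLL} proved a universal bound for the Poisson square function on complete manifolds. Spector and Stockdale \cite{SS} proved the bound $O(\log N)$ for the maximal heat semigroup on $\R^N$, and our estimate for $W^*$ is its lattice counterpart. In a fixed dimension the imaginary powers grow polynomially in $\gamma$. The sharp exponents are due to Sikora and Wright \cite{SW} on $\R^N$ and to Bui, Bui and Cao \cite{BBC} on $\Z^N$. Their results are more precise than Theorem~\ref{thm:general}(ii) when $N$ is fixed and $|\gamma|\to\infty$; our concern is uniformity in $N$.

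Several known ideas enter the proofs. The passage through imaginary powers is Cowling's \cite{Co}, and smoothing the bad part of a function with the semigroup follows Duong and McIntosh \cite{DM}. Our absorption equation is a regularized form of Rost's filling scheme \cite{Ro}, and it plays the role of the obstacle problem in \cite{OSS}. Convex functionals that decrease along a semigroup in complex time appear in \cite{LP,CD}. The example behind the lower bounds is modeled on random coding and Wyner's soft covering lemma \cite{Wy}.

We do not consider weights. Nor have we been able to decide whether $[W^*]_N$ is bounded: the logarithm in the last assertion of Theorem~\ref{thm:orders} is not claimed to be sharp.

Sections~\ref{sec:CZ} and~\ref{sec:absorption} contain the two decompositions that lead to Theorem~\ref{thm:set}, which is proved in Section~\ref{sec:set}. The example is built in Section~\ref{sec:random}, and Theorems~\ref{thm:orders} and~\ref{thm:general} are deduced in Section~\ref{sec:square}. The estimates that we need for the heat kernel and for one multiplier are postponed to Section~\ref{sec:technical}. Unless otherwise stated, $c$ and $C$ are positive absolute constants, and $|n|=|n_1|+\dots+|n_N|$.

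\section{A Calder\'on--Zygmund decomposition with delays}\label{sec:CZ}

In this section and the next we fix $0\le f\in\ell^1$ and
\[
z=1+i\varepsilon,\qquad0<\varepsilon\le1/8.
\]
The letter $\A$ stands for a quantity of the form $Ce^{C\varepsilon^2N}$, which may change from line to line. We first replace $f$ by sources that are switched on at suitable times and whose total heat flow is bounded by $e^{CN}$.

\begin{prop}\label{prop:CZ}
There are finitely many sequences $f_j\ge0$ with sum $f$, distinct times $t_j\ge0$, and a set $\Omega_1$ with $|\Omega_1|\le\|f\|_1$, such that the following holds with $u_j=W_{zt_j}f_j$.
\begin{itemize}
\item[(i)] $\sum_j\|u_j\|_1\le\A\|f\|_1$.
\item[(ii)] $1+\sum_{t_j\le t}W_{t-t_j}|u_j|\le e^{CN}$ for all $t\ge0$.
\item[(iii)] $\sum_j\int_0^{t_j}\sum_{n\notin\Omega_1}|LW_{zt}f_j(n)|\,dt\le\|f\|_1$.
\end{itemize}
\end{prop}

\begin{proof}
We use Proposition~\ref{prop:kernel}, with its constant $C_1$ and its notation $\rho_t=\max(1,\sqrt t)$, and the inequality $\sum_{m\in\Z}e^{-|m|/\rho}\le1+2\rho$. Put
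\[
a=2+2\log(5C_1),\qquad\Lambda=(3e^{a+1})^N.
\]
Select the maximal dyadic cubes of $\Z^N$ on which the mean of $f$ exceeds $\Lambda$. There are finitely many. For $j\ge0$ let $f_j$ be the restriction of $f$ to the selected cubes of side $2^j$, and let $t_j=4^j$. Let $f_{-1}\le\Lambda$ be the rest of $f$, and $t_{-1}=0$. Then (i) follows from~\eqref{eq:l1}.

For a selected cube $Q$ of side $\ell$, let $Q^*$ be the set of points at distance less than $aN\ell$ from $Q$. It lies in a ball $\{|n-n_0|\le(a+1)N\ell\}$, so
\[
|Q^*|\le e^{(a+1)N}\sum_ne^{-|n|/\ell}\le\Lambda|Q|.
\]
Hence $\Omega_1=\bigcup Q^*$ has at most $\|f\|_1$ points. If $t\le\ell^2$ then $\rho_t\le\ell$, and \eqref{eq:decay} gives
\[
\sum_{|n|\ge aN\ell}|LG(n,zt)|\le\rho_t^{-2}(5C_1)^Ne^{-aN\ell/(2\rho_t)}\le\rho_t^{-2}e^{-\ell/\rho_t}\le\ell^{-2}.
\]
Integration over $0<t<\ell^2$ proves (iii).

Part (ii) is clear for $t<1$. Let $t\ge1$, $\rho=\sqrt t$ and $2^p\le\rho<2^{p+1}$, so that $t_j\le t$ means $j\le p$. One of the times $t_j$, $t-t_j$ is at least $t/2$. Applying \eqref{eq:decay} pointwise to that factor and summing the other one, we get
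\[
\big(G(\cdot,t-t_j)*|G(\cdot,zt_j)|\big)(n)\le(C/\rho)^Ne^{-|n|/(2\rho)}.
\]
The right side has sum at most $C^N$, and it varies by a factor at most $e^{N/2}$ on each cube of side $2^p$. So it suffices to see that $\sum_{j\le p}f_j$ has mean at most $2^N\Lambda$ on every dyadic cube of side $2^p$. If the cube is strictly contained in a selected one, the mean is zero. If it is selected, the bound follows from maximality. In the remaining case the mean is at most $\Lambda$.
\end{proof}

\section{The discrete heat equation with absorption}\label{sec:absorption}

Let $D$ be the difference operator that takes a sequence $w$ to the function $w(n+e_l)-w(n)$ on the edges $\{n,n+e_l\}$, so that $L=D^*D$. Fix $M>0$. We define a real function $b(t,n)$ and a complex function $\zeta(t,n)$ as follows. Both vanish for $t<0$. At time $t_j$, $b$ jumps by $|u_j|$ and $\zeta$ jumps by $u_j$. At all other times,
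\begin{equation}\label{eq:system}
\begin{cases}
\partial_tb=-Lb-\kappa b,\\
\partial_t\zeta=-L\zeta-i\varepsilon D^*(\theta D\zeta)-\kappa\zeta,
\end{cases}
\qquad\kappa(t,n)=M\exp\Big(-M\int_0^tb(s,n)\,ds\Big).
\end{equation}
On each edge, $\theta=b_1/(1+b_1)$, where $b_1$ is the larger of the values of $b$ at the endpoints. Thus every site absorbs $b$ very fast, but it can absorb at most one unit of mass.

The pair $(b,\int_0^tb)$ solves a locally Lipschitz equation in $\ell^1\times\ell^1$. Since $2N-L$ preserves positivity, $b\ge0$. Hence $0<\kappa\le M$, and Duhamel's formula gives
\begin{equation}\label{eq:b}
0\le b(t)\le\sum_{t_j\le t}W_{t-t_j}|u_j|.
\end{equation}
So $b$ exists for all times. The equation for $\zeta$ is linear with bounded, piecewise continuous coefficients, and it is solved in $\ell^1$ as well. It can be written as
\begin{equation}\label{eq:zeta}
\partial_t\zeta=-zL\zeta+D^*J-\kappa\zeta,\qquad J=i\varepsilon(1-\theta)D\zeta.
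\end{equation}

\begin{prop}\label{prop:absorption}
Let $\sigma(n)=\int_0^\infty\kappa(t,n)|\zeta(t,n)|\,dt$. The following estimates are uniform in $M$.
\begin{itemize}
\item[(i)] There is a set $\Omega^M$ with $|\Omega^M|\le\A\|f\|_1$ such that $\kappa(t,n)\ge M/e$ for all $t\ge0$ and $n\notin\Omega^M$.
\item[(ii)] We have
\[
\|\sigma\|_2^2+\varepsilon^{-2}\int_0^\infty\|J(t)\|_2^2\,dt+\limsup_{t\to\infty}\|\zeta(t)\|_2^2\le\A\|f\|_1.
\]
\end{itemize}
\end{prop}

\begin{proof}
At every site,
\begin{equation}\label{eq:capacity}
\int_0^\infty\kappa b\,dt=1-\exp\Big(-M\int_0^\infty b\,dt\Big)\le1.
\end{equation}
Summing the equation for $b$ over $n$ shows that the sum of these quantities is at most $\sum_j\|u_j\|_1$. This gives (i) with $\Omega^M=\{M\int_0^\infty b\,dt>1\}$.

To prove (ii), put $\alpha=32\varepsilon^2\le1/2$. For $0<\delta\le1$ let
\[
h(x)=\delta+\int_0^x\big((1+s)^{-\alpha}+(1+s)^{-1}\big)\,ds,\qquad x\ge0.
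\]
This function is concave, and $xh'(x)\le h(x)\le\delta+2x$. Consider
\[
\mathcal E(t)=\sum_n\frac{|\zeta(t,n)|^2}{h(b(t,n))},\qquad v=\frac\zeta{h(b)}.
\]
The differential of $|\zeta|^2/h(b)$ is $2\Re(\bar v\,d\zeta)-h'(b)|v|^2\,db$.

\emph{The jumps.} Along the segment that joins the values of $(b,\zeta)$ before and after $t_j$, the derivative of $|\zeta|^2/h(b)$ is at most
\[
|u_j|\big(2|v|-h'(b)|v|^2\big)\le|u_j|/h'(b)\le|u_j|(1+b)^\alpha\le e^{C\varepsilon^2N}|u_j|,
\]
by \eqref{eq:b} and Proposition~\ref{prop:CZ}(ii). So the jumps increase $\mathcal E$ by at most $\A\|f\|_1$ in total.

\emph{Between the jumps.} Since $h\ge\delta$ and $b,\zeta$ are $C^1$ curves in $\ell^1$, we may differentiate and sum by parts:
\begin{equation}\label{eq:derivative}
\mathcal E'(t)=-\sum_{\text{edges}}(\mathcal D+\mathcal I)-\sum_n\kappa\Big(2-\frac{bh'(b)}{h(b)}\Big)\frac{|\zeta|^2}{h(b)}.
\end{equation}
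To write the edge terms, label the endpoints by $0$ and $1$ so that $\beta=b_1-b_0\ge0$. Use the same subscripts for $h(b)$, $h'(b)$ and $v$, and put $\xi=\zeta_1-\zeta_0$. Then
\[
\mathcal D=2\Re\big(\overline{(v_1-v_0)}\,\xi\big)-\beta\big(h_1'|v_1|^2-h_0'|v_0|^2\big),\qquad
\mathcal I=2\varepsilon\theta\Re\big(i\,\overline{(v_1-v_0)}\,\xi\big).
\]
From $2\xi=(h_0+h_1)(v_1-v_0)+(h_1-h_0)(v_1+v_0)$ we obtain
\[
\mathcal D=(h_0+h_1)|v_1-v_0|^2+(h_1-h_0-\beta h_1')|v_1|^2+(\beta h_0'-h_1+h_0)|v_0|^2.
\]
As $-h''$ is positive and decreasing, $\mathcal D\ge X+Y$, where
\[
X=h_1|v_1-v_0|^2,\qquad
Y=\frac{\beta^2|v_1|^2}2\Big(\frac\alpha{(1+b_1)^{1+\alpha}}+\frac1{(1+b_1)^2}\Big).
\]

For $\mathcal I$ we use instead
\begin{equation}\label{eq:xi}
\xi=(h_1-h_0)v_1+h_0(v_1-v_0),
\end{equation}
whose last term does not contribute. We may assume $b_1>0$, since otherwise $\theta=0$. Let $\bar h$ be the mean of $h'$ on $[0,b_1]$. Then $h_1-h_0\le\beta\bar h$ and $h_1\ge b_1\bar h$. Also $\bar h\le4(1+b_1)^{-\alpha}$, because $h'(sb_1)\le2s^{-\alpha}(1+b_1)^{-\alpha}$ for $0<s\le1$. Therefore
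\[
|\mathcal I|\le\frac X2+\frac{2\varepsilon^2\theta^2(h_1-h_0)^2|v_1|^2}{h_1}
\le\frac X2+\frac{8\varepsilon^2\beta^2|v_1|^2}{(1+b_1)^{1+\alpha}}\le\frac{X+Y}2,
\]
by the choice of $\alpha$. Finally, $h_1-h_0\le2\beta$ and $h_0^2\le2(1+b_1)h_1$, so \eqref{eq:xi} yields
\[
|J|^2=\frac{\varepsilon^2|\xi|^2}{(1+b_1)^2}\le16\varepsilon^2(X+Y).
\]

Inserting these bounds in \eqref{eq:derivative} and integrating, we find for every $R>0$ that
\[
\mathcal E(R)+\frac1{32\varepsilon^2}\int_0^R\|J\|_2^2\,dt+\sum_n\int_0^R\frac{\kappa|\zeta|^2}{\delta+2b}\,dt\le\A\|f\|_1.
\]
This contains the estimate for $J$. It also gives the one for $\zeta$, since $\|b(t)\|_\infty\to0$ by \eqref{eq:b}. The functions $b,\zeta$ do not depend on $\delta$, so we can let $\delta\to0$ and $R\to\infty$ in the last term. By the Cauchy--Schwarz inequality and \eqref{eq:capacity}, $\sigma^2\le\int_0^\infty\kappa|\zeta|^2b^{-1}\,dt$, with $0/0=0$. This proves the estimate for $\sigma$.
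\end{proof}

\section{Imaginary powers outside an exceptional set}\label{sec:set}

We first prove a version of Theorem~\ref{thm:set} for each fixed $\varepsilon$.

\begin{prop}\label{prop:epsilon}
Let $f\in\ell^1$, $\lambda>0$ and $0<\varepsilon\le1/8$. There is a set $\Omega$ with $|\Omega|\le\A\|f\|_1/\lambda$ such that
\[
\sum_{n\notin\Omega}|T_\gamma f(n)|^2\le\A e^{-\varepsilon|\gamma|}\lambda\|f\|_1,\qquad\gamma\in\R.
\]
\end{prop}

\begin{proof}
By linearity and homogeneity we may assume $f\ge0$ and $\lambda=1$. Then $T_{-\gamma}f=\overline{T_\gamma f}$, so it is enough to treat $\gamma\ge0$. Put
\[
H=\sum_j|u_j|+\sum_j\int_0^{t_j}|zLW_{zt}f_j|\,dt,\qquad\Omega_2=\{n\notin\Omega_1:H(n)>1\}.
\]
By a diagonal argument, there is a sequence of values $M\to\infty$ along which the indicator functions of $\Omega^M$ converge pointwise, say to that of $\Omega_3$. Let $\Omega=\Omega_1\cup\Omega_2\cup\Omega_3$, a set that does not depend on $\gamma$. Propositions~\ref{prop:CZ} and~\ref{prop:absorption} give
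\begin{equation}\label{eq:H}
|\Omega|\le\A\|f\|_1,\qquad\sum_{n\notin\Omega}H(n)^2\le\A\|f\|_1.
\end{equation}

Let $F$ and $\varphi$ be the functions in \eqref{eq:phi}. For $\tau>0$ set
\[
m(t)=(t+\tau)^{i\gamma},\qquad
B_t=m(t)\varphi((t+\tau)L)=L^{-i\gamma}F((t+\tau)L)-m(t).
\]
By \eqref{eq:ode}, $\partial_tB_t=zLB_t-m'(t)$. Together with \eqref{eq:zeta}, this shows that $\partial_t(B_t\zeta)=-m'\zeta+B_t(D^*J-\kappa\zeta)$ between the jumps. Hence, for $R>\max_jt_j$,
\begin{equation}\label{eq:identity}
\sum_jB_{t_j}u_j=B_R\zeta(R)+\int_0^Rm'\zeta\,dt+\int_0^RB_t(\kappa\zeta)\,dt-\int_0^RB_tD^*J\,dt.
\end{equation}

The first term on the right has $\ell^2$ norm at most $3\|\zeta(R)\|_2$. Outside $\Omega^M$, the second is pointwise bounded by $e\gamma\sigma/(\tau M)$. For the other two we pair with a sequence $w$ with $\|w\|_2=1$, noting that $B_t$ has a symmetric kernel. By Proposition~\ref{prop:phi}, the third term contributes at most
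\[
\sum_n\sigma(n)\sup_t|B_tw(n)|\le C\|\sigma\|_2.
\]
By the same proposition and the spectral theorem,
\[
\int_0^\infty\|DB_tw\|_2^2\,dt\le\int_0^\infty|\varphi(x)|^2\,dx\le C\gamma,
\]
so the fourth contributes at most $C(\gamma\int_0^\infty\|J\|_2^2\,dt)^{1/2}$.

The left side of \eqref{eq:identity} depends neither on $R$ nor on $M$. Let $R\to\infty$, and then $M\to\infty$ along the chosen sequence. Proposition~\ref{prop:absorption} and Fatou's lemma give
\[
\sum_{n\notin\Omega_3}\Big|\sum_jB_{t_j}u_j(n)\Big|^2\le\A(1+\varepsilon^2\gamma)\|f\|_1.
\]
As $\tau\to0$, the sequence $B_{t_j}u_j+m(t_j)u_j$ converges in $\ell^2$ to
\[
L^{-i\gamma}F(t_jL)u_j=\int_{t_j}^\infty t^{i\gamma}zLW_{zt}f_j\,dt
=z^{-i\gamma}T_\gamma f_j-\int_0^{t_j}t^{i\gamma}zLW_{zt}f_j\,dt.
\]
Summing over $j$ and using \eqref{eq:H}, we conclude that
\[
|z^{-i\gamma}|^2\sum_{n\notin\Omega}|T_\gamma f(n)|^2\le\A(1+\varepsilon^2\gamma)\|f\|_1.
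\]
It remains to note that $|z^{-i\gamma}|^2=e^{2\gamma\arctan\varepsilon}\ge e^{3\varepsilon\gamma/2}$ and $1+\varepsilon^2\gamma\le e^{\varepsilon\gamma/2}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:set}]
For each integer $1\le p\le\sqrt N$ take $\varepsilon=p/(8\sqrt N)$. Then $\A\le e^{C_2p^2}$ for an absolute $C_2\ge1$. Apply Proposition~\ref{prop:epsilon} at height $\lambda e^{2C_2p^2}$, and let $\Omega$ be the union of the resulting sets. We have $|\Omega|\le\sum_pe^{-C_2p^2}\|f\|_1/\lambda\le\|f\|_1/\lambda$, and for every such $p$,
\[
\sum_{n\notin\Omega}|T_\gamma f(n)|^2\le\lambda\|f\|_1\exp\Big(3C_2p^2-\frac{p|\gamma|}{8\sqrt N}\Big).
\]
Put $x=\min(|\gamma|,N)/(48C_2\sqrt N)$ and choose $p=\max(1,\lfloor x\rfloor)$. The exponent is then at most $3C_2-x|\gamma|/(32\sqrt N)\le3C_2-c\vartheta_N(\gamma)$.
\end{proof}

\section{Random periodic sequences}\label{sec:random}

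We now construct a datum whose heat flow, at half of the points, rises from $0$ to its final value in a time window of length about $N^{-1/2}$ around $t_*=\frac14\log2$.

\begin{prop}\label{prop:example}
There are absolute constants $c_1,N_0>0$ with the following property. For $N\ge N_0$ there is a continuous complex function $\omega$ on $[-c_1N,c_1N]$, with $|\omega(\gamma)|\le C\gamma^2/N$, such that for every finite positive measure $\nu$ on this interval one can find $0\ne f\in\ell^1$ and a set $E$ with $|E|\ge\|f\|_1/8$ and
\[
\int\big|t_*^{-i\gamma}e^{-\omega(\gamma)}T_\gamma f(n)-1\big|^2\,d\nu(\gamma)\le\frac14\int d\nu,\qquad n\in E.
\]
\end{prop}

\begin{proof}
\emph{Step 1: the random choice.} We identify $2\Z^N$-periodic sequences with functions on $\{0,1\}^N$. On them, $W_t$ flips each coordinate independently with probability $q=q(t)=(1-e^{-4t})/2$. Note that $q(t_*)=1/4$.

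Let $r=\lfloor N/4\rfloor$ and $K=15\binom Nr$. Let $\phi$ take, independently at each point of $\{0,1\}^N$, the value $K$ with probability $1/K$ and the value $0$ otherwise. Denote its mean by $\bar\phi$. Fix a point $n$, and let $a_j$ be the mean of $\phi$ on the Hamming sphere of center $n$ and radius $j$. Then
\[
U(t):=W_t\phi(n)=\sum_ja_j\Prob(Z_q=j),
\]
where $Z_q$ is a binomial variable with parameters $N$ and $q$.

The ball of radius $r$ has at most $\frac32\binom Nr=K/10$ points. Moreover,
\[
\E|a_j-1|\le\min\Big(2,\,K^{1/2}\tbinom Nj^{-1/2}\Big),\qquad\E|\bar\phi-1|^2\le K2^{-N}\le Ce^{-cN}.
\]
Since $\log\binom Nj$ is concave in $j$, Stirling's formula gives an absolute $\eta>0$ such that $\binom Nj\ge e^{4\eta(j-r)}\binom Nr$ for $r\le j\le2N/3$ and $N$ large. By Markov's inequality, with probability at least $1/2$ we have $1/2\le\bar\phi\le2$ and
\begin{equation}\label{eq:good}
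\begin{gathered}
a_j=0\quad(j\le r),\qquad|a_j-1|\le Ce^{-\eta(j-r)}\quad(r<j\le2N/3),\\
\sum_{j>2N/3}|a_j-1|\,\Prob(Z_{1/2}=j)\le Ce^{-cN}.
\end{gathered}
\end{equation}
Averaging over $n$, we can fix $\phi$ with $1/2\le\bar\phi\le2$ so that \eqref{eq:good} holds for at least half of the points. Let $n$ be one of them.

\emph{Step 2: the shape of $U$.} Let $V$ be obtained from $U$ by replacing $a_j$ with $1$ for $j>2N/3$. For these $j$, $\Prob(Z_q=j)$ increases with $q\in[0,1/2]$, so $U-V$ has total variation at most $Ce^{-cN}$. Summation by parts gives
\[
V=\sum_{j>r}\beta_j\Prob(Z_q\ge j),\qquad|\beta_j|\le Ce^{-\eta(j-r)}.
\]
Write $t=t_*e^y$ and let $\delta>0$ be a small absolute constant. On $\{|y|\ge\delta\}$ we have $|q-1/4|\ge\delta'$ for some $\delta'>0$, and there $V$ has total variation at most $Ce^{-cN}$. Indeed, each $\Prob(Z_q\ge j)$ is monotone in $q$. Hoeffding's inequality handles the terms with $j\le r+\delta'N/2$, and the bound for $\beta_j$ handles the others.

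Next, $\frac d{dq}\Prob(Z_q\ge j)=\frac jq\Prob(Z_q=j)$, whence
\[
\frac{dV}{dq}=\frac Nq\binom Nrq^r(1-q)^{N-r}\sum_{l\ge1}\beta_{r+l}\,\frac{r+l}N\,\frac{\binom N{r+l}}{\binom Nr}\Big(\frac q{1-q}\Big)^l.
\]
As $\binom N{r+l}\le3^l\binom Nr$, the last sum is bounded on a fixed complex neighborhood of $q=1/4$. Also $\Prob(Z_{1/4}=r)\le C/\sqrt N$. Therefore, if $\delta$ is small,
\[
\frac{dV}{dy}=\sqrt N\,e^{-NS(y)}\Psi(y),\qquad
S(y)=\frac14\log\frac1{4q}+\frac34\log\frac3{4(1-q)},
\]
where $S$ and $\Psi$ are holomorphic and bounded by $C$ in the disc $|y|\le4\delta$. We have $S(0)=S'(0)=0$ and $s_0:=S''(0)>0$, and we may assume that $\Re S''\ge s_0/2$ in the disc.

\emph{Step 3: the saddle point.} If $c_1$ is small and $|\gamma|\le c_1N$, the equation $NS'(y_0)=i\gamma$ has a solution $y_0=O(|\gamma|/N)$ depending continuously on $\gamma$. Put
\[
\omega(\gamma)=i\gamma y_0-NS(y_0)=O(\gamma^2/N),
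\]
which does not depend on $n$. In $\int_{-\delta}^\delta e^{i\gamma y}\,dV$ we move the path to $y_0+[-\delta,\delta]$. The two connecting segments contribute $O(e^{-cN})$, with $c$ independent of $c_1$ once $c_1$ is small. At the point $y=y_0+x$,
\[
i\gamma y-NS(y)=\omega-N\int_0^x(x-s)S''(y_0+s)\,ds.
\]
The last integral has real part at least $s_0x^2/4$, and it differs from $s_0x^2/2$ by $O(x^2(|y_0|+|x|))$. Moreover $\Psi(y)=\Psi(0)+O(|y_0|+|x|)$. For small $c_1$, all the exponentially small errors above are $O(N^{-1/2}|e^\omega|)$. Consequently
\[
\int_0^\infty t^{i\gamma}U'(t)\,dt=t_*^{i\gamma}e^{\omega(\gamma)}\Big(\sqrt{2\pi/s_0}\,\Psi(0)+O(c_1+N^{-1/2})\Big).
\]
For $\gamma=0$ the left side equals $\bar\phi$, so $\sqrt{2\pi/s_0}\,\Psi(0)$ may be replaced by $\bar\phi$.

The function $\phi_0=1-\phi/\bar\phi$ has mean zero, and $|\phi_0|$ has mean at most $2$. The integral defining $T_\gamma\phi_0$ converges absolutely, and $LW_t\phi_0(n)=U'(t)/\bar\phi$. Choosing $c_1$ small and $N_0$ large, we have at half of the points
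\begin{equation}\label{eq:periodic}
\big|t_*^{-i\gamma}e^{-\omega(\gamma)}T_\gamma\phi_0(n)-1\big|\le1/4\qquad\text{for all }|\gamma|\le c_1N.
\end{equation}

\emph{Step 4: truncation.} Let $Q=[0,R)^N$ with $R$ even, and $f=\phi_0\chi_Q$, so that $\|f\|_1\le2R^N$. The sequence $\phi_0$ is a combination of characters with frequencies in $\{0,\pi\}^N\setminus\{0\}$. The Fourier multiplier of $T_\gamma$ is bounded by $1$ and is continuous at these frequencies. By Plancherel's theorem and the concentration of the Fej\'er kernel,
\[
R^{-N}\|T_\gamma f-\chi_QT_\gamma\phi_0\|_2^2\longrightarrow0\qquad(R\to\infty),
\]
boundedly in $\gamma$. Integrate this against $|e^{-\omega}|^2\,d\nu$ and apply Chebyshev's inequality. Together with \eqref{eq:periodic}, this gives the required estimate on at least $R^N/4$ points when $R$ is large.
\end{proof}

\section{Square functions and maximal operators}\label{sec:square}

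For a locally finite positive measure $\nu$ on $\R$ and $p\in\{1,2\}$, let
\[
S_{\nu,p}f(n)=\Big(\int_\R|T_\gamma f(n)|^p\,d\nu(\gamma)\Big)^{1/p}.
\]

\begin{prop}\label{prop:S}
We have
\[
[S_{\nu,p}]_N\le C\Big(\int e^{-c\vartheta_N}\,d\nu\Big)^{1/p}
\qquad\text{and}\qquad
[S_{\nu,2}]_N^2\ge c\int e^{-C\vartheta_N}\,d\nu.
\]
\end{prop}

\begin{proof}
Let $B$ be the right side of the first inequality, which we may assume positive and finite. With $\Omega$ as in Theorem~\ref{thm:set}, Minkowski's inequality gives $\sum_{n\notin\Omega}(S_{\nu,p}f)^2\le B^2\lambda\|f\|_1$. Taking $\lambda=s/B$, we obtain
\[
|\{S_{\nu,p}f>s\}|\le|\Omega|+s^{-2}B^2\lambda\|f\|_1\le2B\|f\|_1/s.
\]

For the lower bound, first take $f=\delta_0$. The $j$-th largest value of $S_{\nu,2}\delta_0$ is at most $[S_{\nu,2}]_N/j$, and $L^{-i\gamma}$ is unitary. So
\[
\frac{\pi^2}6[S_{\nu,2}]_N^2\ge\|S_{\nu,2}\delta_0\|_2^2=\int\frac{\pi\gamma}{\sinh\pi\gamma}\,d\nu\ge\int e^{-\pi|\gamma|}\,d\nu.
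\]
This settles the case $N<N_0$, because $|\gamma|\le N+\vartheta_N(\gamma)$. For $N\ge N_0$ it accounts for the part of $\nu$ in $\{|\gamma|>c_1N\}$, where $|\gamma|\le C\vartheta_N(\gamma)$. For the remaining part, apply Proposition~\ref{prop:example} to the measure $|e^\omega|^2\,d\nu$ on $[-c_1N,c_1N]$. By the triangle inequality, on the set $E$ we have
\[
(S_{\nu,2}f)^2\ge\frac14\int_{|\gamma|\le c_1N}|e^{\omega}|^2\,d\nu\ge\frac14\int_{|\gamma|\le c_1N}e^{-C\vartheta_N}\,d\nu.
\]
Since $|E|\ge\|f\|_1/8$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
The Mellin transform of $t\mapsto\psi(tL)f(n)$ is $\mathcal M\psi(\gamma)L^{-i\gamma}f(n)$. By Plancherel's theorem, $g_\psi=S_{\nu,2}$ with
\[
d\nu=\frac1{2\pi}|\mathcal M\psi(\gamma)|^2\,\frac{\sinh\pi\gamma}{\pi\gamma}\,d\gamma.
\]
So (i) follows from Proposition~\ref{prop:S}. For (ii), let $\nu$ be the mass $\sinh(\pi\gamma)/(\pi\gamma)$ placed at $-\gamma$.
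\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:orders}]
We have $\vartheta_N\le1$ for $|\gamma|\le\sqrt N$, and $\vartheta_N\ge|\gamma|/(2\sqrt N)$ otherwise. Hence, for fixed $a>0$ and $s\in\R$,
\begin{equation}\label{eq:integral}
\int_\R(1+|\gamma|)^se^{-a\vartheta_N(\gamma)}\,d\gamma\sim\int_0^{\sqrt N}(1+\gamma)^s\,d\gamma.
\end{equation}
Let $\mu_k(\gamma)=\Gamma(k+i\gamma)/\Gamma(1+i\gamma)$. By Stirling's formula, $|\mu_k(\gamma)|\sim(1+|\gamma|)^{k-1}$, and $\mu_k/|\mu_k|\to i^{k-1}$ as $\gamma\to+\infty$. The Mellin transform of $x^ke^{-x}$ is $\Gamma(k+i\gamma)$, so the assertion about $g_k$ follows from Theorem~\ref{thm:general} and \eqref{eq:integral} with $s=2k-2$.

By Mellin inversion,
\begin{equation}\label{eq:inversion}
(tL)^kW_tf=\frac1{2\pi}\int_\R t^{-i\gamma}\mu_k(\gamma)T_\gamma f\,d\gamma.
\end{equation}
Thus Proposition~\ref{prop:S} with $p=1$ and \eqref{eq:integral} give $[W_k^*]_N\le C_kN^{k/2}$.

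In the reverse inequality we may assume that $N$ is large in terms of $k$, since $[W_k^*]_N>0$ for each $N$. Fix a smooth $\chi\ge0$, not identically zero and supported in $[1/2,1]$. Take $R=c\sqrt N$, with $c$ so small that $|e^\omega-1|\le1/10$ on $[0,R]$. By \eqref{eq:inversion} and Parseval's identity,
\[
\Big|\int\chi(\gamma/R)\mu_k(\gamma)t_*^{-i\gamma}T_\gamma f(n)\,d\gamma\Big|\le CW_k^*f(n).
\]
Choose $f$ and $E$ from Proposition~\ref{prop:example} with $d\nu=\chi(\gamma/R)|\mu_k|\,d\gamma$. For large $N$ we have $|i^{1-k}e^\omega\mu_k/|\mu_k|-1|\le1/4$ on $[R/2,R]$. So on $E$ the left side is at least $(1-\frac14-\frac54\cdot\frac12)\int d\nu\ge c_kN^{k/2}$, as required.

Finally, the Mellin transform of $e^{-x}-(1-e^{-x})/x$ is $-\Gamma(1+i\gamma)/(1-i\gamma)$, so
\[
W_tf=\frac1t\int_0^tW_sf\,ds-\frac1{2\pi}\int_\R\frac{t^{-i\gamma}}{1-i\gamma}\,T_\gamma f\,d\gamma.
\]
The Hopf--Dunford--Schwartz theorem \cite[Section~VIII.7]{DS} states that the maximal function of the averages of a strongly continuous semigroup of contractions on $L^1$, which is also contractive on $L^\infty$, is of weak type $(1,1)$ with an absolute constant. This handles the first term. For the second we use Proposition~\ref{prop:S} with $p=1$, and \eqref{eq:integral} with $s=-1$.
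\end{proof}

\begin{rem}
By Proposition~\ref{prop:example}, the majorant $\int|T_\gamma f|\,(1+|\gamma|)^{-1}\,d\gamma$ has weak type constant of exact order $\log(N+1)$. An improvement of our bound for $W^*$ would therefore have to use cancellation in $\gamma$.
\end{rem}

\section{Technical results about the heat kernel and a multiplier}\label{sec:technical}

The two propositions below are independent of the previous sections. As before, $z=1+i\varepsilon$ with $0<\varepsilon\le1/8$, and $\rho_t=\max(1,\sqrt t)$.

\begin{prop}\label{prop:kernel}
There is an absolute $C_1\ge1$ such that, for $t\ge0$ and complex $w$ with $|w-t|\le t/2$,
\begin{equation}\label{eq:decay}
|G(n,w)|+\rho_t^2|LG(n,w)|\le(C_1/\rho_t)^Ne^{-|n|/\rho_t}.
\end{equation}
Moreover, for $t\ge1$,
\begin{equation}\label{eq:l1}
\|G(\cdot,zt)\|_1\le e^{C\varepsilon^2N}.
\end{equation}
\end{prop}

\begin{proof}
Since $G$ is a product and $N\le2^N$, it is enough to treat $N=1$, and by symmetry $n\ge0$. With $s(x)=2-2\cos x$,
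\[
G(n,w)=\frac1{2\pi}\int_{-\pi}^\pi e^{-ws(x)}e^{inx}\,dx,
\]
and $LG$ is obtained by inserting the factor $s(x)$. By periodicity we can replace $x$ with $x+i/\rho$, where $\rho=\rho_t$. We have $s(x+i/\rho)=s(x)+O(|x|/\rho+\rho^{-2})$. Hence
\[
\Re\big(ws(x+i/\rho)\big)\ge c\rho^2x^2-C,\qquad|s(x+i/\rho)|\le C(x^2+\rho^{-2}),
\]
and \eqref{eq:decay} follows.

For \eqref{eq:l1}, fix $n$ and put $p(y)=G(n,t(1+y))$. By \eqref{eq:decay}, $|p|\le K_n:=C_1t^{-1/2}e^{-|n|/\sqrt t}$ in the disc $|y|\le1/2$. Cauchy's estimates give $|p'(0)|\le2K_n$ and
\[
|p(y)-p(0)-yp'(0)|\le8K_n|y|^2,\qquad|y|\le1/4.
\]
Now $p\ge0$ at the real points of the disc. The choice $y=-p'(0)/(16K_n)$ therefore yields $p'(0)^2\le32K_np(0)$. As $p(0)$ and $p'(0)$ are real,
\[
|p(i\varepsilon)|\le\big(p(0)^2+\varepsilon^2p'(0)^2\big)^{1/2}+8K_n\varepsilon^2\le p(0)+24K_n\varepsilon^2.
\]
Summing over $n\in\Z$ we get $\|G(\cdot,zt)\|_1\le1+C\varepsilon^2$.
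\end{proof}

For $\gamma\ge0$ define
\begin{equation}\label{eq:phi}
F(x)=\int_0^\infty(x+r)^{i\gamma}ze^{-zr}\,dr\quad(x\ge0),\qquad
\varphi(x)=x^{-i\gamma}F(x)-1\quad(x>0).
\end{equation}
Then $|F|\le2$ and $|\varphi|\le3$. Integration by parts gives $F'=zx^{i\gamma}\varphi$, and hence
\begin{equation}\label{eq:ode}
x\varphi'(x)=(zx-i\gamma)\varphi(x)-i\gamma.
\end{equation}

\begin{prop}\label{prop:phi}
Uniformly in $\gamma$, $\varepsilon$ and $N$,
\[
\int_0^\infty|\varphi(x)|^2\,dx\le C\gamma
\qquad\text{and}\qquad
\Big\|\sup_{t>0}|\varphi(tL)w|\Big\|_2\le C\|w\|_2.
\]
\end{prop}

\begin{proof}
If $\gamma=0$ then $\varphi=0$, so let $\gamma>0$. Integrating by parts and substituting $r=x(e^y-1)$, we have
\[
\varphi(x)=i\gamma\int_0^\infty E(y)\,dy,\qquad E(y)=\exp\big(i\gamma y-zx(e^y-1)\big).
\]
So $|\varphi(x)|\le\min(3,\gamma/x)$, which proves the first assertion.

Let $P(y)=zxe^y-i\gamma$. Then $E'=-PE$, $|P|\ge(x+\gamma)/3$ and $\int_0^\infty|EP'|\,dy=|z|$. One more integration by parts and \eqref{eq:ode} give
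\[
|x\varphi'(x)|=\Big|\gamma P(0)\int_0^\infty\frac{EP'}{P^2}\,dy\Big|\le C.
\]
Put $p=1+\gamma$. By \eqref{eq:ode} again, $i\gamma(\varphi+1)=zx\varphi-x\varphi'$, and so $|F(x)|=|\varphi(x)+1|\le C(1+x)/p$. Also $|F(x)-F(0)|\le Cx$. It follows that
\[
\Phi(x)=\varphi(x)+e^{-x/p}-F(0)x^{-i\gamma}e^{-px}
\]
satisfies
\begin{equation}\label{eq:Phi}
|\Phi(x)|\le C\min\Big(x,\frac{1+x}p,\frac px\Big),\qquad|\Phi(x)|+|x\Phi'(x)|\le C.
\end{equation}

The two terms added to $\varphi$ have maximal functions bounded by $W^*w$ and $2W^*(L^{-i\gamma}w)$. By Stein's maximal theorem for symmetric diffusion semigroups \cite[Chapter~III]{St}, $W^*$ is bounded on $\ell^2$ with an absolute constant.

For $\Phi$ we use an argument of Bourgain \cite{Bo}. Write $\Phi=\sum_{j\in\Z}\Phi_j$ by means of a smooth dyadic partition of unity, and let $\widetilde\Phi_j(x)=x\Phi_j'(x)$. Since $\Phi_j(tL)=0$ for small $t$,
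\[
\sup_t|\Phi_j(tL)w|^2\le2\int_0^\infty|\Phi_j(tL)w|\,|\widetilde\Phi_j(tL)w|\,\frac{dt}t.
\]
The Cauchy--Schwarz inequality and the spectral theorem give
\[
\Big\|\sup_t|\Phi_j(tL)w|\Big\|_2\le C\|\Phi_j\|_\infty^{1/2}\|w\|_2.
\]
By \eqref{eq:Phi}, $\sum_j\|\Phi_j\|_\infty^{1/2}\le C(1+p^{-1/2}\log p)\le C$, which completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bo} J. Bourgain, On high dimensional maximal functions associated to convex bodies, \emph{Amer. J. Math.} \textbf{108} (1986), 1467--1476.

\bibitem{BBC} T. A. Bui, T. Q. Bui and T. T. Cao, Sharp estimates for imaginary powers of discrete Laplacians, arXiv:2610.27385.

\bibitem{CD} A. Carbonaro and O. Dragi\v cevi\'c, Functional calculus for generators of symmetric contraction semigroups, \emph{Duke Math. J.} \textbf{166} (2017), 937--974.

\bibitem{Ci} \'O. Ciaurri, Harmonic analysis for a multidimensional discrete Laplacian, arXiv:2312.16642.

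\bibitem{CGRTV} \'O. Ciaurri, T. A. Gillespie, L. Roncal, J. L. Torrea and J. L. Varona, Harmonic analysis associated with a discrete Laplacian, \emph{J. Anal. Math.} \textbf{132} (2017), 109--131; arXiv:1401.2091.

\bibitem{Co} M. Cowling, Harmonic analysis on semigroups, \emph{Ann. of Math.} \textbf{117} (1983), 267--283.

\bibitem{DS} N. Dunford and J. T. Schwartz, \emph{Linear Operators, Part I}, Interscience, New York, 1958.

\bibitem{DM} X. T. Duong and A. McIntosh, Singular integral operators with non-smooth kernels on irregular domains, \emph{Rev. Mat. Iberoamericana} \textbf{15} (1999), 233--265.

\bibitem{LLL} B. Li, J. Li and J. Li, A geometry-independent endpoint estimate for the Littlewood--Paley $g$-function generated by the Poisson semigroup, arXiv:2610.21847.

\bibitem{LP} V. A. Liskevich and M. A. Perelmuter, Analyticity of submarkovian semigroups, \emph{Proc. Amer. Math. Soc.} \textbf{123} (1995), 1097--1104.

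\bibitem{OSS} Y. Ouyang, D. Spector and C. B. Stockdale, A dimension-free weak-type $(1,1)$ bound for the vector Riesz transform on $\R^n$, arXiv:2608.18068.

\bibitem{Ro} H. Rost, The stopping distributions of a Markov process, \emph{Invent. Math.} \textbf{14} (1971), 1--16.

\bibitem{SW} A. Sikora and J. Wright, Imaginary powers of Laplace operators, \emph{Proc. Amer. Math. Soc.} \textbf{129} (2001), 1745--1754.

\bibitem{SS} D. Spector and C. B. Stockdale, The weak-type $(1,1)$ bound for the Hardy--Littlewood maximal function is $O(\sqrt n\log n)$, arXiv:2609.05377.

\bibitem{St} E. M. Stein, \emph{Topics in Harmonic Analysis Related to the Littlewood--Paley Theory}, Princeton Univ. Press, 1970.

\bibitem{Wa} Z. Wang, Endpoint Riesz transforms on normalized graphs, arXiv:2609.28531.

\bibitem{Wy} A. D. Wyner, The common information of two dependent random variables, \emph{IEEE Trans. Inform. Theory} \textbf{21} (1975), 163--179.

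\end{thebibliography}

\end{document}
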